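\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\sd}{\mathfrak{s}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
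\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title{Iterated adversarial training converges to\\ motion by the sign of the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the geometric evolution generated by adversarial training itself.
A binary classifier labels the data, the adversarial training problem is solved for these labels, and the procedure is repeated, with nothing added to the objective.
We prove that, as the adversarial budget $\eps$ vanishes, the decision boundary moves with unit speed in the direction of its weighted mean curvature vector. In particular, the limit is not mean curvature flow.
The result covers all times, all initial classifiers, all choices of minimizers, and finite samples. The data may lie in a convex domain with attacks in an arbitrary norm, or on a closed manifold.
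For general densities the limit is unique for almost every initial threshold and class weight, and exceptions do occur.
For strongly log-concave densities every class weight is allowed, and the level set error of the population scheme is $O(\eps)$ uniformly in time.

\medskip\noindent
\textbf{Keywords:} adversarial training, self-training, curvature flow, minimizing movements, needle decomposition

\noindent
\textbf{AMS subject classifications:} 35D40, 49Q20, 53E10, 68T05
\end{abstract}

\section{Introduction}

Classifiers obtained by standard training can often be fooled by very small perturbations of their input.
The best known defence is \emph{adversarial training} \cite{Madry}. For two classes and the $0$-$1$ loss it reads
\begin{equation}\label{eq:AT}
 \inf_{A}\ \mathbb{E}_{(x,y)\sim\mu}\Big[\sup_{\tilde x\in B(x,\eps)}|\one_A(\tilde x)-y|\Big].
\end{equation}
Here $\mu$ is the distribution of labelled data, $A$ is the region that receives the label $1$, and $\eps>0$ is the budget of the adversary.
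In applications the balls are usually those of the $\ell^\infty$ or the $\ell^2$ norm. The labels are often supplied by a classifier trained earlier, a procedure called robust self-training \cite{Carmon,Uesato}.

A good deal is known about the geometry of \eqref{eq:AT}.
It is a regularization of the standard risk by a nonlocal perimeter \cite{BGM}, and this perimeter Gamma-converges to a weighted surface area \cite{BS}.
Under smoothness assumptions, the dependence of minimizers on $\eps$ is described by an equation involving their curvature \cite{GM}.
Their distance from the Bayes classifier is estimated in \cite{MM,MMS}.
All this indicates that adversarial training shortens the decision boundary, and one would like to know by which law.

Bungert, Laux and Stinson \cite{BLS} answered this question for a modified problem.
Following Almgren, Taylor and Wang \cite{ATW}, they weight the data term with the distance to the previous decision boundary.
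For Euclidean attacks they prove that the iterates converge to a weighted mean curvature flow as long as that flow is smooth.
They also point out that their scheme stagnates when the weight is removed.
This leaves open whether problem \eqref{eq:AT} itself generates an evolution.

The \textbf{main contribution} of this paper is to show that it does, and to identify it.
We solve \eqref{eq:AT} repeatedly, each time with the labels predicted by the previous solution, and use the total budget $t=k\eps$ as time.
As $\eps\to0$ the decision boundary moves with the outward normal velocity
\begin{equation}\label{eq:intro-law}
 V=-\sgn H_\rho ,
\end{equation}
where $H_\rho$ is its mean curvature weighted by the data density $\rho$, and $\sgn 0=[-1,1]$.
Formally, this is steepest descent of the weighted perimeter in the Hausdorff distance, whereas mean curvature flow is steepest descent in $L^2$.
The speed does not depend on the size of the curvature, and a nearby strictly stable minimal hypersurface is reached after a finite total budget.
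We construct a global weak solution of \eqref{eq:intro-law} (Theorem~\ref{thm:flow}), prove convergence with an error estimate that includes finite samples (Theorem~\ref{thm:main}), and derive the properties just mentioned (Theorem~\ref{thm:law}).

The \textbf{main challenge} is that \eqref{eq:intro-law} is discontinuous in the curvature.
An arbitrarily small curvature error can reverse the velocity, and for the $\ell^\infty$ norm the curvature is not even a local quantity.
We therefore work with an inequality between volumes instead of a differential equation.
We show that the iterates satisfy it exactly, that it is stable under limits, and that it makes the limit flows barriers for the scheme.

In the unweighted Euclidean setting the law \eqref{eq:intro-law} was studied by Liu \cite{Liu} as a limit of flows by powers of the mean curvature. He introduced viscosity solutions and proved a comparison principle.
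We are not aware of an earlier connection with adversarial training.
Describing curvature flows by inequalities for distance functions goes back to Soner \cite{Soner} and, for crystalline norms, to \cite{CMP}. See \cite{ACM} for the localization of nonlocal Minkowski flows in that framework.
The use of largest flows and avoidance follows Ilmanen \cite{Ilmanen}.
Mondino and Semola \cite{MS} express the minimality of a set through Laplacian bounds for its distance function. Our nonlocal version of this idea relies on the needle decomposition of \cite{Klartag,CM17}.
Steepest descent with a speed limit has been used in \cite{WRB} to describe adversarial attacks.

\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:setting} introduces the scheme and the flow and states the results.
Section~\ref{sec:minimizers} contains a speed bound and a curvature bound for minimizers.
In Section~\ref{sec:convergence} we pass to the limit and prove the theorems.

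\medskip\noindent
\textbf{Notation.}
In a metric space $(X,\sfd)$ we write $\B(X)$ for the Borel sets, $A^\cc$ for complements, and $B(x,r)$ for open balls.
We set
\[
 d_S:=\dist(\cdot,S),\qquad S^{+r}:=\{d_S<r\},
\]
with $d_\emptyset=\infty$.
The slices of $E\subset X\times[0,\infty)$ are denoted by $E(t)$.
The inequality $W_\infty(\nu,\rho)\le\delta$ means that $\nu$ and $\rho$ have a coupling concentrated on $\{\sfd\le\delta\}$.
Limits of closed sets are taken in the sense of Kuratowski.

\section{From adversarial training to a curvature flow}\label{sec:setting}

The following assumption is in force throughout.

\begin{assumption}[The data]\label{ass}
Let $N\ge2$. The space $X$ is either
\begin{itemize}
\item[(a)] the closure of a bounded convex domain $\Omega\subset\R^N$, with $\sfd(x,y)=\|x-y\|$ for an arbitrary norm, or
\item[(b)] a closed connected Riemannian manifold of dimension $N$.
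\end{itemize}
The probability measure $\rho$ has a density $\rho=e^{-\Phi}$ with $\Phi\in C^2(X)$.
We fix $K\in\R$ such that $\nabla^2\Phi(v,v)\ge K\|v\|^2$ in case (a), and $\mathrm{Ric}+\nabla^2\Phi\ge K$ in case (b).
\end{assumption}

Such a $K$ always exists. It can be taken positive, for example, for a Gaussian restricted to $\Omega$.
We call $X$ \emph{Riemannian} in case (b), and in case (a) if the norm is Euclidean. We then write $\Delta_\rho=\Delta-\nabla\Phi\cdot\nabla$.
In all cases $X$ is a compact geodesic space, and $\rho(B(x,r))\ge c_\rho r^N$ for $r\le1$ with some $c_\rho>0$.

\subsection{The adversarial training scheme}

Let $\nu$ be a probability measure on $X$ that describes the unlabelled training data. It may be $\rho$ itself or an empirical measure.
If the label $1$ is given to the points of $L\in\B(X)$, the adversarial risk of $A\in\B(X)$ is
\begin{equation}\label{eq:risk}
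 R_\eps(A;L):=e^{\lambda\eps}\,\nu\big(L\cap (A^\cc)^{+\eps}\big)+e^{-\lambda\eps}\,\nu\big(L^\cc\cap A^{+\eps}\big).
\end{equation}
For $\lambda=0$ this is exactly the objective in \eqref{eq:AT} with $\mu=(\mathrm{id},\one_L)_\sharp\nu$.
A \emph{bias} $\lambda\ne0$ gives the two classes slightly different weights.
Starting from any $A_0\in\B(X)$, for instance a Bayes classifier, we study the scheme
\begin{equation}\label{eq:scheme}
 \boxed{\ A_{k+1}\in\argmin_{A\in\B(X)}R_\eps(A;A_k),\qquad A_\eps(t):=A_{\lfloor t/\eps\rfloor}.\ }
\end{equation}
Minimizers exist by Lemma~\ref{lem:existence}, and any of them may be chosen.
Note that the complements $A_k^\cc$ solve \eqref{eq:scheme} with bias $-\lambda$.

To see what to expect, take $\lambda=0$ and rewrite the risk as
\begin{equation}\label{eq:decomposition}
 R_\eps(A;L)=\nu\big(A^{+\eps}\cap(A^\cc)^{+\eps}\big)+\nu\big(L\setminus A^{+\eps}\big)+\nu\big(L^\cc\setminus (A^\cc)^{+\eps}\big).
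\end{equation}
The first term is the mass of the $\eps$-tube around $\partial A$, which is $2\eps$ times a nonlocal perimeter. Comparison with $A=L$ shows that it does not increase along the scheme.
The other two terms vanish as long as the boundary is displaced by less than $\eps$.
Thus one step reduces the perimeter as much as possible within an $\eps$-tube. This suggests the limit
\begin{equation}\label{eq:law}
 \boxed{\ V=-\sgn(H_\rho-\lambda),\qquad H_\rho=\rho^{-1}\Div(\rho\, n).\ }
\end{equation}
Here $n$ is the outer unit normal. For a general norm, $n$ is replaced by a Cahn--Hoffman field, and $V$ is measured in that norm.

\begin{remark}[The scheme of \cite{BLS}]
In \cite{BLS} the data term refers to $A_k$, but the perimeter is built from the original class densities at every step. Without a distance weight, every displacement then costs its volume, and smooth sets do not move.
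In \eqref{eq:scheme} the whole risk refers to the current labels. By \eqref{eq:decomposition}, displacements smaller than $\eps$ are then free.
\end{remark}

\subsection{Weak flows}

One half of \eqref{eq:law} says that a set never advances faster than unit speed, and that its curvature is at most $\lambda$ wherever it does not retreat at full speed.
The other half is the same statement for the complement, with bias $-\lambda$.
To formulate the first half, let $E\subset X\times[0,\infty)$ be closed and put $d_t:=d_{E(t)}$. For $s<t$ define the \emph{envelope}
\begin{equation}\label{eq:envelope}
 f:=\min_{s\le\tau\le t}\big(d_\tau-(\tau-s)\big).
\end{equation}
The minimum is attained because $E$ is closed.
If $E(s)\neq\emptyset$, then $f$ is $1$-Lipschitz, and where it is positive it equals the distance from $\{f\le0\}$.
Moreover $f\le d_s$, with equality exactly at the points from which $E$ has retreated at full speed.
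For a compact set $S$ and $\sigma>0$ let
\[
 D^f_\sigma(S):=\{z\in X:\ \sfd(x,z)\le\sigma\text{ and }f(z)\le f(x)-\sigma\text{ for some }x\in S\}.
\]
This is the compact set reached from $S$ by steepest descent of $f$ over the length $\sigma$.

\begin{definition}[Weak flow]\label{def:flow}
A closed set $E\subset X\times[0,\infty)$ is a \emph{weak flow with bias $\lambda$} if the following hold for all $0\le s<t$.
\begin{itemize}
\item[(i)] $d_t\ge d_s-(t-s)$.
\item[(ii)] For every $\sigma>0$ and every compact $S\subset\{\sigma<f<d_s\}$,
\begin{equation}\label{eq:volume}
 \rho(S)\le\exp\Big(\sigma\big[\lambda+\max_S(-Kf)+|K|(t-s+\sigma)\big]\Big)\,\rho\big(D_\sigma^f(S)\big).
\end{equation}
\end{itemize}
\end{definition}

Inequality \eqref{eq:volume} is an integrated form of $\Delta_\rho f\le\lambda-Kf+|K|(t-s)$, see Lemma~\ref{lem:distribution}.
The terms containing $K$ account for the change of curvature between parallel surfaces.
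In case (a) the set $S$ may touch $\partial\Omega$, and no separate boundary condition is imposed.

\subsection{Main results}

The first result constructs the limit flow.

\begin{theorem}[The limit flow]\label{thm:flow}
For every closed $Z\subset X$ and $\lambda\in\R$ there is a largest weak flow $\EE^\lambda(Z)$ with bias $\lambda$ that starts inside $Z$, and its initial slice is $Z$.
If $Z\cup Z'=X$, then $\EE^\lambda(Z)\cup\EE^{-\lambda}(Z')=X\times[0,\infty)$.
For $u_0\in C(X)$ the interfaces
\[
 \Gamma_{a,\lambda}:=\EE^\lambda(\{u_0\le a\})\cap\EE^{-\lambda}(\{u_0\ge a\})
\]
have the following properties.
\begin{itemize}
\item[(a)] $\Gamma_{a,\lambda}$ has measure zero in space-time for almost every $(a,\lambda)\in\R^2$. On each line of positive slope there are at most countably many exceptions.
\item[(b)] Suppose that $K>0$, or that $K=0$, the norm is Euclidean and $\Omega$ is strictly convex. Then for every $\lambda$ there is a unique $u\in C(X\times[0,\infty))$ with $u(\cdot,0)=u_0$ such that all sets $\{u\le a\}$ and $\{u\ge a\}$ are weak flows with biases $\lambda$ and $-\lambda$, respectively. It satisfies $\Gamma_{a,\lambda}=\{u=a\}$, which has measure zero for all but countably many $a$.
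\end{itemize}
\end{theorem}

For an initial classifier $A_0$ we set
\begin{equation}\label{eq:EF}
 E:=\EE^\lambda\big(\overline{A_0}\big),\qquad F:=\EE^{-\lambda}\big(\overline{A_0^\cc}\big).
\end{equation}
If $\{u_0<a\}\subset A_0\subset\{u_0\le a\}$, then $E\cap F\subset\Gamma_{a,\lambda}$.
The quality of the training data is measured by
\begin{equation}\label{eq:omega}
 W_\infty(\nu,\rho)\le\delta\le\eps^2,\qquad \omega:=\frac{\delta\log(1/\delta)}{\eps^2}.
\end{equation}
For $\nu=\rho$ we take $\delta=\omega=0$. We always assume $\eps\le1/10$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $A_0\in\B(X)$ and $\lambda\in\R$, and let $(A_k)$ solve \eqref{eq:scheme} with data satisfying \eqref{eq:omega}.
\begin{itemize}
\item[(a)] Let $\eps\to0$ and $\omega\to0$. On every compact subset of $(X\times[0,\infty))\setminus(E\cap F)$ we eventually have $\one_{A_\eps(t)}(x)=\one_E(x,t)$. In particular, if $E\cap F$ has measure zero, then $\one_{A_\eps}\to\one_E$ in $L^1(X\times(0,T))$ for every $T$.
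\item[(b)] There is $C=C(X,\rho,K,\lambda)$ with the following property. If $T>0$ and $\alpha:=C(\eps+\sqrt{T\omega})\le1$, then for $k\eps\le T$
\[
 A_k\subset\EE^{\lambda+\alpha}\big(\{d_{A_0}\le\alpha\}\big)(k\eps),\qquad
 A_k^\cc\subset\EE^{-\lambda+\alpha}\big(\{d_{A_0^\cc}\le\alpha\}\big)(k\eps).
\]
\item[(c)] Suppose in addition that $K>0$ and $\{u_0<0\}\subset A_0\subset\{u_0\le0\}$ with $u_0$ $1$-Lipschitz. Then the function $u$ from Theorem~\ref{thm:flow} satisfies, for $k\eps\le T$,
\[
 \{u(\cdot,k\eps)\le-\alpha\}\subset A_k\subset\{u(\cdot,k\eps)<\alpha\}.
\]
\end{itemize}
For $\nu=\rho$ these inclusions hold with $\alpha=C\eps$ for all $k\in\N_0$.
\end{theorem}

The last result shows that weak flows satisfy \eqref{eq:law} in the viscosity sense, and describes the limit at short and at long times.

\begin{theorem}[The law of motion]\label{thm:law}
Let $X$ be Riemannian.
\begin{itemize}
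\item[(a)] Let $G$ be a weak flow with bias $\lambda$, and let $(x_0,t_0)\in G$ with $x_0$ in the interior of $X$ and $t_0>0$. Let $\varphi\in C^2$ satisfy $\varphi=0$ and $\nabla\varphi\neq0$ at $(x_0,t_0)$, and $\varphi\le0$ on $G\cap\{t\le t_0\}$ near that point. Then at $(x_0,t_0)$ the quantities
\[
 V=-\frac{\partial_t\varphi}{|\nabla\varphi|},\qquad H_\rho=\frac1\rho\Div\Big(\rho\frac{\nabla\varphi}{|\nabla\varphi|}\Big)
\]
satisfy $V\le1$, and $V\le-1$ if $H_\rho>\lambda$.
\item[(b)] Let $A_0$ be open, with smooth boundary contained in the interior of $X$, and let $\sd$ be its signed distance function, negative in $A_0$. If $H_\rho>\lambda$ at $x_0\in\partial A_0$, then $E=\{\sd\le-t\}$ and $F=\{\sd\ge-t\}$ near $(x_0,0)$. If $H_\rho<\lambda$ at $x_0$, the same holds with $+t$ in place of $-t$.
\item[(c)] Let $\lambda=0$, $v\in C^2(X)$ and $a_0,m>0$. Assume that $\{|v|\le a_0\}$ lies in the interior of $X$, that $|\nabla v|\ge m$ on this set, and that the curvature $H_\rho$ of $\{v<a\}$ has the strict sign of $a$ for $0<|a|\le a_0$. If $\overline{A_0}\subset\{v<a_0\}$ and $\overline{A_0^\cc}\subset\{v>-a_0\}$, then $E(t)=\{v\le0\}$ and $F(t)=\{v\ge0\}$ for all $t\ge a_0/m$.
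\end{itemize}
\end{theorem}

For smooth densities, a function $v$ as in (c) exists around every strictly stable closed weighted minimal hypersurface that bounds a region. One displaces the hypersurface along the first eigenfunction of its Jacobi operator.

\begin{remark}[Finite samples]
Let $\nu$ be the empirical measure of $M$ independent samples from $\rho$. Almost surely, for large $M$, one has $W_\infty(\nu,\rho)\le C(\log M/M)^{1/N}$ if $N\ge3$, and $W_\infty(\nu,\rho)\le C(\log M)^{3/4}M^{-1/2}$ if $N=2$, see \cite{GS,GGHS}.
Hence Theorem~\ref{thm:main} applies when $M\ge\eps^{-p}$ for some $p>2N$, and the same sample may be used in every step.
We do not claim that this exponent is optimal.
\end{remark}

\begin{remark}[Exceptional biases occur]
Let $\nu=\rho$ be uniform on $[0,1]^N$ with an $\ell^p$ norm, let $\lambda=0$, and let $L=\{x_1<a\}$ with $2\eps\le a\le1-2\eps$.
If $\ell<2\eps$, $x\in L$ and $x+\ell e_1\in L^\cc$, then one of these two points is counted in \eqref{eq:risk}, because their midpoint has only one label.
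So the minimal risk is at least $2\eps$. This value is attained by every set $\{x_1<a'\}$ with $|a'-a|\le\eps$.
Hence every $1$-Lipschitz motion of a coordinate hyperplane inside the cube is a limit of the scheme, and the conclusion of Theorem~\ref{thm:flow}(b) fails for general data.
\end{remark}

\begin{remark}[Scope]
As in \cite{BLS}, there are two classes and the minimization is exact over all Borel sets. We make no statement about parametrized models or gradient-based training.
\end{remark}

\section{Properties of minimizers}\label{sec:minimizers}

For $A\in\B(X)$ let
\[
 P(A):=X\setminus(A^\cc)^{+\eps}=\{x: B(x,\eps)\subset A\}
\]
be the compact set of points that robustly receive the label $1$.
Since $X$ is geodesic, $\{d_{P(A)}\le\eps\}\subset\overline A$.
Existence of minimizers is known \cite{BGM}. We include a short proof, based on the reformulation in terms of separated sets used in \cite{BCM,PJ}.

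\begin{lemma}[Existence]\label{lem:existence}
For every $L\in\B(X)$ the functional $R_\eps(\cdot\,;L)$ has a minimizer.
\end{lemma}

\begin{proof}
Consider pairs of compact, possibly empty, sets $P,P'$ with $\dist(P,P')\ge2\eps$.
Every $A$ gives such a pair $(P(A),P(A^\cc))$. Conversely, for every such pair the set $A=P^{+\eps}$ satisfies $P\subset P(A)$ and $P'\subset P(A^\cc)$.
It therefore suffices to maximize $e^{\lambda\eps}\nu(L\cap P)+e^{-\lambda\eps}\nu(L^\cc\cap P')$ over all pairs.
The set of pairs is compact for Hausdorff convergence, and this functional is upper semicontinuous.
\end{proof}

The next inequality is the only consequence of minimality that we use.

\begin{lemma}[Optimality condition]\label{lem:EL}
Let $A$ minimize $R_\eps(\cdot\,;L)$, let $Y\subset X$ be closed, and let $b>0$. If $Y^{+b}\cap L=\emptyset$, then
\begin{equation}\label{eq:EL}
 \nu\big(A^{+\eps}\cap Y^{+b}\big)\le e^{2\lambda\eps}\,\nu\big(L\cap P(A)\cap Y^{+(b+2\eps)}\big).
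\end{equation}
\end{lemma}

\begin{proof}
The competitor $A':=A\setminus Y^{+(b+\eps)}$ satisfies
\[
 (A')^{+\eps}\subset A^{+\eps}\setminus Y^{+b},\qquad P(A')\supset P(A)\setminus Y^{+(b+2\eps)}.
\]
Since $Y^{+b}\subset L^\cc$, it follows that
\[
 0\le R_\eps(A';L)-R_\eps(A;L)\le e^{\lambda\eps}\nu\big(L\cap P(A)\cap Y^{+(b+2\eps)}\big)-e^{-\lambda\eps}\nu\big(A^{+\eps}\cap Y^{+b}\big).\qedhere
\]
\end{proof}

\begin{lemma}[Speed bound]\label{lem:speed}
Let $W_\infty(\nu,\rho)\le\delta<\eps$ and let $A$ minimize $R_\eps(\cdot\,;L)$. Then
\[
 d_A\ge d_L-\eps-2\delta\qquad\text{on }\{d_L>2\eps+\delta\}.
\]
\end{lemma}

\begin{proof}
Let $y\in X$ and $b>\delta$ with $b+2\eps\le d_L(y)$.
By \eqref{eq:EL} with $Y=\{y\}$ we have $\nu(A^{+\eps}\cap B(y,b))=0$.
Suppose that $d_A(y)<b+\eps-2\delta$. Then a geodesic from $y$ to $\overline A$ contains a point $z$ with $\sfd(y,z)<b-\delta$ and $d_A(z)<\eps-\delta$.
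So $A^{+\eps}\cap B(y,b)$ contains a ball of radius larger than $\delta$.
Such a ball has positive $\nu$-measure, a contradiction.
Hence $d_A(y)\ge b+\eps-2\delta$, and we let $b\uparrow d_L(y)-2\eps$.
\end{proof}

We next turn \eqref{eq:EL} into a curvature bound.
For the rest of this section we assume that, in case (a) of Assumption~\ref{ass}, the norm is smooth and strictly convex. Then geodesics in $X$ do not branch.
A \emph{ray} from a nonempty closed set $Y$ is a maximal unit speed geodesic $\gamma:[0,\ell]\to X$, $\ell>0$, with $d_Y(\gamma(s))=s$.
Distinct rays have disjoint interiors.

We use the needle decomposition, see \cite[Sections 3--4]{CM17}, \cite[Section 3]{CM20} and, for manifolds, \cite{Klartag}.
For every nonempty closed $Y$ there are a finite measure $\qq$ on a standard Borel space $I$, a measurable family of distinct rays $\gamma_q:[0,\ell_q]\to X$ from $Y$, and jointly measurable densities $h_q$, positive and locally Lipschitz on $(0,\ell_q)$, such that
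\begin{equation}\label{eq:needles}
 \rho(S)=\int_I\int_0^{\ell_q}\one_S(\gamma_q(s))\,h_q(s)\de s\de\qq(q)\qquad\text{for Borel sets }S\subset X\setminus Y.
\end{equation}
In the sense of distributions the densities satisfy
\begin{equation}\label{eq:concave}
 (\log h_q)''\le-K,\qquad(\log h_q)'(s)\le C/s .
\end{equation}
More precisely, the cited theorem gives \eqref{eq:needles} with $(\log h_q)''+((\log h_q)')^2/(N'-1)\le-\kappa$ in every non-branching $\mathsf{CD}(\kappa,N')$ space of finite measure.
In case (a) we apply it to Lebesgue measure, which is $\mathsf{CD}(0,N)$ \cite{Villani}, and multiply by $e^{-\Phi}$.
In case (b) we apply it to $\rho$, which is $\mathsf{CD}(\kappa,N')$ for every $\kappa<K$ and large $N'$.
This yields \eqref{eq:concave}. We extend $h_q$ by zero beyond $\ell_q$.

\begin{proposition}[Curvature bound]\label{prop:curvature}
Let $(A_k)$ solve \eqref{eq:scheme} with $\nu=\rho$. For $j<l$ put
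\[
 f:=\min_{j\le k\le l}\big(d_{A_k}-(k-j)\eps\big).
\]
Then \eqref{eq:volume} holds, with $t-s=(l-j)\eps$, for all $\sigma>0$ and all compact $S\subset\{\sigma<f<d_{A_j}\}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:speed} we may assume $A_j\ne\emptyset$.
Let $(\gamma_q,h_q,\qq)$ be the decomposition for the set $\{f\le0\}$, so that $f(\gamma_q(r))=r$.
Fix $r>0$. We \textbf{claim} that the left derivative of $\log h_q$ satisfies
\begin{equation}\label{eq:claim}
 (\log h_q)'(r-)\le\lambda-Kr+|K|(l-j)\eps
\end{equation}
for almost every $q$ such that $\ell_q>r$ and $f<d_{A_j}$ at $\gamma_q(r)$.

\textit{Step 1 (A set of bad rays).}
Suppose that the claim fails on a set of rays of positive measure.
For each of them, consider the first index $k$ at which the minimum defining $f(\gamma_q(r))$ is attained. It satisfies $k>j$.
By inner regularity there is a compact set $Y$ of such points $\gamma_q(r)$, all with the same $k$, whose rays have positive measure.
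With $R:=r+(k-j)\eps$ we have on $Y$
\begin{equation}\label{eq:bad}
 d_{A_k}=R,\qquad d_{A_{k-1}}>R-\eps,\qquad(\log h_q)'(r-)>\lambda-KR .
\end{equation}
The second inequality holds because $k$ is the first index.

\textit{Step 2 (Continuing the rays into $A_k$).}
Let $(\tilde\gamma_p,\tilde h_p,\tilde\qq)$ be the decomposition for the set $Y$, and put
\[
 \Pi:=\{p:\ \tilde\ell_p\ge R,\ \tilde\gamma_p(R)\in\overline{A_k}\}.
\]
Take $y=\gamma_q(r)\in Y$ and a geodesic $\beta_y:[0,R]\to X$ from $y$ to $\overline{A_k}$.
Since $d_{A_k}=R$ on $Y$, we have $d_Y(\beta_y(s))=s$.
Since $f\le d_{A_k}-(k-j)\eps$ with equality at $y$, the function $f$ decreases at unit rate along $\beta_y$.
Now $y$ is an interior point of $\gamma_q$ and geodesics do not branch. Hence $\beta_y$ is unique, and $\beta_y(s)=\gamma_q(r-s)$ for $0\le s\le r$.
For the same reason, a ray $\tilde\gamma_p$ meets the interior of some $\beta_y$ if and only if it extends $\beta_y$, that is, if and only if $p\in\Pi$.

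The union of the segments $\beta_y((0,r))$, $y\in Y$, has positive $\rho$-measure, and both decompositions disintegrate $\rho$ along these segments.
By uniqueness of disintegration, $\tilde\qq(\Pi)>0$, and for almost every $p\in\Pi$ the function $\tilde h_p(s)$ is a positive multiple of $h_q(r-s)$ on $(0,r)$, where $\gamma_q(r)=\tilde\gamma_p(0)$.
From \eqref{eq:bad} and \eqref{eq:concave} we get $(\log\tilde h_p)'(s)<-\lambda+K(R-s)$ on $(0,\tilde\ell_p)$.
The last term has mean zero on $[R-\eps,R+\eps]$, and $0<R-\eps<\tilde\ell_p$. Therefore
\begin{equation}\label{eq:strict}
 e^{2\lambda\eps}\,\tilde h_p\big((R+\eps)+\big)<\tilde h_p(R-\eps)\qquad\text{for almost every }p\in\Pi .
\end{equation}
This includes rays with $\tilde\ell_p\le R+\eps$, for which the left side vanishes.

\textit{Step 3 (Removing a thin layer).}
By \eqref{eq:bad} and compactness, $Y^{+(R-\eps+\eta)}\cap A_{k-1}=\emptyset$ for small $\eta\in(0,\eps)$. So Lemma~\ref{lem:EL} gives
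\[
 \rho\big(A_k^{+\eps}\cap Y^{+(R-\eps+\eta)}\big)\le e^{2\lambda\eps}\rho\big(P(A_k)\cap Y^{+(R+\eps+\eta)}\big).
\]
The set on the left contains $\tilde\gamma_p((R-\eps,R-\eps+\eta))$ for all $p\in\Pi$.
For the right side, note that $d_Y\ge R$ on $\overline{A_k}$, and hence $d_Y\ge R+\eps$ on $P(A_k)$.
A ray that meets $P(A_k)$ at a parameter in $[R+\eps,R+\eps+\eta)$ meets $\overline{A_k}$ at a parameter in $[R,R+\eta)$.
Let $\Pi_\eta$ be the set of rays with the latter property. Since $\overline{A_k}$ is closed, $\Pi_\eta$ decreases to $\Pi$ as $\eta\downarrow0$. We have shown that
\[
 \int_\Pi\frac1\eta\int_{R-\eps}^{R-\eps+\eta}\tilde h_p\de s\de\tilde\qq\le e^{2\lambda\eps}\int_{\Pi_\eta}\frac1\eta\int_{R+\eps}^{R+\eps+\eta}\tilde h_p\de s\de\tilde\qq .
\]
By the second bound in \eqref{eq:concave}, $\tilde h_p$ is bounded on $[R-\eps,R+2\eps]$ by a fixed multiple of $\int_0^r\tilde h_p\de s$, which is $\tilde\qq$-integrable.
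Dominated convergence as $\eta\to0$ now contradicts \eqref{eq:strict}. This proves the claim.

\textit{Step 4 (Integration).}
By Fubini's theorem, on almost every ray \eqref{eq:claim} holds for almost every $r$ with $\gamma_q(r)\in\{f<d_{A_j}\}$.
If $\gamma_q(r)$ lies in this set, then so does $\gamma_q(r')$ for $r'<r$, because $d_{A_j}$ is $1$-Lipschitz.
Let $\Lambda$ denote the square bracket in \eqref{eq:volume}.
For $\gamma_q(r)\in S$ we obtain $h_q(r)\le e^{\sigma\Lambda}h_q(r-\sigma)$, and clearly $\gamma_q(r-\sigma)\in D_\sigma^f(S)$.
Inserting this into \eqref{eq:needles} gives \eqref{eq:volume}.
\end{proof}

\section{Convergence of the adversarial training scheme}\label{sec:convergence}

We return to the full generality of Assumption~\ref{ass}.
Theorems~\ref{thm:flow} and \ref{thm:main} follow from the next three propositions, which are proved in the subsections below.

\begin{proposition}[Consistency]\label{prop:consistency}\leavevmode
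\begin{itemize}
\item[(a)] For all $A_0\in\B(X)$ and $\lambda\in\R$ there are weak flows $G$ and $G'$, with biases $\lambda$ and $-\lambda$, such that $G(0)=\overline{A_0}$, $G'(0)=\overline{A_0^\cc}$ and $G\cup G'=X\times[0,\infty)$.
\item[(b)] If weak flows $G_n$ with biases $\lambda_n\to\lambda$ converge to $G$, then $G$ is a weak flow with bias $\lambda$, and $G_n(0)\to G(0)$.
\end{itemize}
\end{proposition}

\begin{proposition}[Monotonicity]\label{prop:avoid}
Let $G$ and $G'$ be weak flows with biases $\lambda$ and $\lambda'$, and let $\dist(G(0),G'(0))\ge r>0$. Assume that
\begin{itemize}
\item[(a)] $\lambda+\lambda'<Kr$, or
\item[(b)] $\lambda+\lambda'=K=0$, the norm is Euclidean, and $\Omega$ is strictly convex.
\end{itemize}
Then $\dist(G(t),G'(t))\ge r$ for all $t\geq0$.
\end{proposition}

In particular, if $\lambda+\lambda'<0$, then weak flows that are initially disjoint remain disjoint.

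\begin{proposition}[Weak flows are barriers]\label{prop:barrier}
There is $C_1=C_1(X,\rho,K,\lambda)$ with the following property.
Let $A$ minimize $R_\eps(\cdot\,;L)$, with data satisfying \eqref{eq:omega}, and let $G'$ be a weak flow with bias $\lambda'$. Suppose that
\[
 r\ge10\eps,\qquad C_1\eps\le\kappa\le1,\qquad\lambda+\lambda'-Kr\le-2\kappa .
\]
If $\dist(L,G'(t))\ge r$, then $\dist(A,G'(t+\eps))\ge r-C_1\eps\omega/\kappa$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
For $\alpha>0$ let $(G_\alpha,G'_\alpha)$ be the pair from Proposition~\ref{prop:consistency}(a) for the initial set $Z^{+\alpha}$ and the bias $\lambda+\alpha$.
Let $0\le\alpha'<\alpha$. By Proposition~\ref{prop:avoid}, every weak flow with bias $\lambda+\alpha'$ that starts inside $\{d_Z\le\alpha'\}$ is disjoint from $G'_\alpha$, and hence contained in $G_\alpha$.
Thus the sets $G_\alpha$ decrease as $\alpha\downarrow0$.
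By Proposition~\ref{prop:consistency}(b) their intersection $\EE^\lambda(Z)$ is a weak flow with bias $\lambda$ and initial slice $Z$. The case $\alpha'=0$ shows that it is the largest one.
Moreover $G_\alpha\subset\EE^{\lambda+\alpha}(\{d_Z\le\alpha\})\subset G_{2\alpha}$, so that
\begin{equation}\label{eq:intersection}
 \EE^{\lambda+\alpha}(\{d_Z\le\alpha\})\downarrow\EE^\lambda(Z)\qquad\text{as }\alpha\downarrow0.
\end{equation}
If $Z\cup Z'=X$, the covering property follows from Proposition~\ref{prop:consistency}(a) with $A_0=Z$ and from maximality.

(a) If $a<a'$ and $\lambda<\lambda'$, then $\EE^\lambda(\{u_0\le a\})$ and $\EE^{-\lambda'}(\{u_0\ge a'\})$ are disjoint. Hence so are $\Gamma_{a,\lambda}$ and $\Gamma_{a',\lambda'}$.
Along a line of positive slope, only countably many of these sets can have positive measure.
By Proposition~\ref{prop:consistency}(b) and maximality, the set $\{(a,\lambda,x,t):(x,t)\in\Gamma_{a,\lambda}\}$ is closed. So Fubini's theorem applies and gives the first statement.

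(b) Write $E_a=\EE^\lambda(\{u_0\le a\})$ and $F_a=\EE^{-\lambda}(\{u_0\ge a\})$.
These two sets cover $X\times[0,\infty)$, and Proposition~\ref{prop:avoid} now gives $E_a\cap F_{a'}=\emptyset$ for $a<a'$.
The function $u(x,t):=\inf\{a:(x,t)\in E_a\}$ therefore satisfies $u(\cdot,0)=u_0$ and
\[
 \{u\le a\}=\bigcap_{a'>a}E_{a'},\qquad\{u\ge a\}=\bigcap_{a'<a}F_{a'}.
\]
These sets are closed, so $u$ is continuous. By Proposition~\ref{prop:consistency}(b) and maximality they equal $E_a$ and $F_a$.
If $\tilde u$ is another solution, then $\{u\le a\}$ and $\{\tilde u\ge a'\}$ are disjoint for $a<a'$, so $\tilde u\le u$. By symmetry $\tilde u=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G'$ be a weak flow with bias $\lambda'$ and $\dist(A_0,G'(0))\ge r$. Suppose that $\lambda+\lambda'-Kr'\le-2\kappa$ for all $r'\in[r/2,r]$, and that
\begin{equation}\label{eq:parameters}
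 r\ge20\eps,\qquad C_1\eps\le\kappa\le1,\qquad r\kappa\ge2C_1T\omega .
\end{equation}
Induction with Proposition~\ref{prop:barrier} yields
\begin{equation}\label{eq:iteration}
 \dist(A_k,G'(k\eps))\ge r-kC_1\eps\omega/\kappa\ge r/2\qquad\text{for }k\eps\le T .
\end{equation}

For (b), let $(G,G')$ be the pair from Proposition~\ref{prop:consistency}(a) for the initial set $A_0^{+\alpha}$ and the bias $\lambda+\alpha$. Then $\lambda'=-\lambda-\alpha$.
We take $r=\alpha/(2|K|+2)$ and $\kappa=\alpha/4$. Conditions \eqref{eq:parameters} hold if $C$ is large.
By \eqref{eq:iteration} we get $A_k\subset G(k\eps)$, which implies the first inclusion. The second follows by passing to complements.

For (c), take $G'=\{u\ge\alpha\}$, $\lambda'=-\lambda$, $r=\alpha$ and $\kappa=\min\{K,1\}\alpha/4$. Then \eqref{eq:iteration} gives $A_k\subset\{u(\cdot,k\eps)<\alpha\}$. The other inclusion again follows by passing to complements.

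For (a), let $S$ be compact and disjoint from $E\cap F$. It is the disjoint union of the compact sets $S\cap E$ and $S\cap F$.
By \eqref{eq:intersection}, the set $S\cap F$ has positive distance from $\EE^{\lambda+\alpha_0}(\{d_{A_0}\le\alpha_0\})$ for some $\alpha_0>0$.
Eventually $\alpha\le\alpha_0$ and $\eps$ is smaller than this distance. Then (b) shows that $x\notin A_\eps(t)$ for all $(x,t)\in S\cap F$.
In the same way $x\in A_\eps(t)$ for all $(x,t)\in S\cap E$.
\end{proof}

\subsection{Consistency}

\begin{proof}[Proof of Proposition~\ref{prop:consistency}]
\textit{Step 1 (Approximation).}
To prove (a), choose $\eps_n\to0$.
For a convex domain, also choose smooth strictly convex norms converging to the given one. They satisfy Assumption~\ref{ass} with constants $K_n\to K$.
Run the scheme from $A_0$ with $\nu=\rho$, budget $\eps_n$ and the $n$-th metric, and put
\[
 G_n:=\bigcup_k\overline{A^n_k}\times\{k\eps_n\},\qquad G'_n:=\bigcup_k\overline{(A^n_k)^\cc}\times\{k\eps_n\}.
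\]
Along a subsequence these sets converge to closed sets $G$ and $G'$, whose union is $X\times[0,\infty)$.
By symmetry it suffices to treat $G$.

Let $d^n_t$ be the distance from $G_n(t)$ in the $n$-th metric, for $t$ in the time set $\mathcal T_n:=\eps_n\N_0$.
Lemma~\ref{lem:speed} shows that $\max\{d^n_t,\eps_n\}$ decreases by at most $\eps_n$ in each step. Hence
\begin{equation}\label{eq:approx-speed}
 d^n_t\ge d^n_s-(t-s)-\eps_n\qquad\text{for }s\le t\text{ in }\mathcal T_n .
\end{equation}
By Proposition~\ref{prop:curvature}, property (ii) of Definition~\ref{def:flow} holds for $s<t$ in $\mathcal T_n$, with the minimum in \eqref{eq:envelope} taken over $\mathcal T_n$.
In the situation of (b) the same two facts hold with $\mathcal T_n=[0,\infty)$, $\eps_n=0$ and bias $\lambda_n$. So we can treat (a) and (b) together.

\textit{Step 2 (The speed bound).}
Let $d_t:=d_{G(t)}$. Convergence of $G_n$ has two consequences. First,
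\begin{equation}\label{eq:liminf}
 d_t(x)\le\liminf_{n\to\infty} d^n_{t_n}(x)\qquad\text{whenever }\mathcal T_n\ni t_n\to t .
\end{equation}
Second, for every $(x,t)$ there is a recovery sequence $t_n\to t$ with $d^n_{t_n}(x)\to d_t(x)$.
Using a recovery sequence for $t$ in \eqref{eq:approx-speed} gives property (i).
Doing the same with $s=t=0$ gives $d^n_0\to d_0$, that is, $G_n(0)\to G(0)$.

\textit{Step 3 (The volume inequality).}
Fix $s<t$ with $G(s)\neq\emptyset$, and choose $s_n\to s$ and $t_n\to t$ in $\mathcal T_n$. Let $f_n$ and $f$ be the corresponding envelopes.
By \eqref{eq:liminf} we have $f\le\liminf f_n$ everywhere.

If $f(x)<d_s(x)$, the minimum in \eqref{eq:envelope} is attained at some $\tau\in(s,t]$.
Let $\tau_n$ be a recovery sequence for $(x,\tau)$. By \eqref{eq:approx-speed}, $\min\{\tau_n,t_n\}$ is one as well, and it exceeds $s_n$ for large $n$. Hence $f_n(x)\to f(x)$.

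Now let $S\subset\{\sigma<f<d_s\}$ be compact.
The functions involved are equi-Lipschitz,  so $f_n\to f$ uniformly on $S$, and $S\subset\{\sigma<f_n<d^n_{s_n}\}$ for large $n$.
Suppose that points $z_n\in D^{f_n}_\sigma(S)$, associated with $x_n\in S$, satisfy $z_n\to z$ and $x_n\to x$ along a subsequence. Then $\sfd(x,z)\le\sigma$ and
\[
 f(z)\le\liminf f_n(z_n)\le f(x)-\sigma .
\]
So the sets $D^{f_n}_\sigma(S)$ eventually lie in any neighbourhood of the compact set $D^f_\sigma(S)$.
This gives $\limsup\rho(D^{f_n}_\sigma(S))\le\rho(D^f_\sigma(S))$, and \eqref{eq:volume} passes to the limit.
\end{proof}

\subsection{Monotonicity}

We first record the differential form of \eqref{eq:volume}.

\begin{lemma}\label{lem:distribution}
Let $X$ be Riemannian, and let $f$ be the envelope of a weak flow with bias $\lambda$ on $[s,t]$. Then
\[
 \Delta_\rho f\le\lambda-Kf+|K|(t-s)
\]
in the sense of distributions on the part of $\{0<f<d_s\}$ that lies in the interior of $X$.
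\end{lemma}

\begin{proof}
Let $U$ be a ball compactly contained in this open set, and let $\Lambda$ be the supremum of the right side over $U$.
At a point $x\in U$ where $f$ is differentiable, $D^f_\sigma(\{x\})$ consists of the single point $T_\sigma x:=\exp_x(-\sigma\nabla f(x))$.
For a Borel set $Z$, apply \eqref{eq:volume} to compact sets of such points with $T_\sigma x\in Z$.
This gives $(T_\sigma)_\sharp(\rho|_U)\le e^{\sigma(\Lambda+|K|\sigma)}\rho$ for small $\sigma$.
We test with $0\le\zeta\in C_c^\infty(U)$ and differentiate at $\sigma=0$ to find
\[
 -\int\nabla\zeta\cdot\nabla f\de\rho\le\Lambda\int\zeta\de\rho .
\]
A partition of unity subordinate to small balls finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avoid}]
Fix $0<\tau<r/12$. In case (a) we also require $14|K|\tau<Kr-\lambda-\lambda'$.
By iteration it suffices to show that $\dist(G(s),G'(s))\ge r$ implies $\dist(G(s+\tau),G'(s+\tau))\ge r$.
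Suppose that this fails.

\textit{Step 1 (The envelopes).}
Let $d_t$ and $d'_t$ be the distance functions of the two flows, let $f$ and $g$ be their envelopes on $[s,s+\tau]$, and put $m:=\min_X(f+g)$.
By (i) and \eqref{eq:envelope} we have $d_s-2\tau\le f\le d_{s+\tau}-\tau$, and likewise for $g$. Since $d_s+d'_s\ge r$, it follows that
\[
 r-4\tau\le m<r-2\tau,\qquad d_s+g\ge r-2\tau,\qquad f+d'_s\ge r-2\tau .
\]
Consequently
\begin{equation}\label{eq:both}
 f<d_s\quad\text{and}\quad g<d'_s\qquad\text{on }\{f+g<r-2\tau\}.
\end{equation}
The compact set $\Sigma:=\{f=g=m/2\}$ is nonempty. To see this, start at a minimum point of $f+g$ and follow a steepest descent of the larger of the two functions.

\textit{Step 2 (Case (a)).}
Choose $c\in(m,r-2\tau)$ and consider the compact sets
\[
 S_0:=\{f\le c/2,\ g\le c/2\},\qquad S_1:=\{f\le c/2+\tau,\ g\le c/2-\tau\}.
\]
The set $S_0$ is a neighbourhood of $\Sigma$, so $\rho(S_0)>0$.
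On both sets \eqref{eq:both} applies, and $f$ and $g$ differ from $r/2$ by at most $5\tau$.
Since $f$ and $g$ are $1$-Lipschitz, $D^g_\tau(S_0)\subset S_1$ and $D^f_\tau(S_1)\subset S_0$.
Applying \eqref{eq:volume} to each flow gives
\[
 \rho(S_0)\le\exp\big(\tau[\lambda+\lambda'-Kr+14|K|\tau]\big)\,\rho(S_0)<\rho(S_0),
\]
a contradiction.

\textit{Step 3 (Case (b)).}
The sets $\{f\le0\}$ and $\{g\le0\}$ are at distance $m$. So each $x\in\Sigma$ is the midpoint of a segment of length $m$ in $X$, and $x\in\Omega$ by strict convexity.
By \eqref{eq:both} and Lemma~\ref{lem:distribution} we have $\Delta_\rho f\le\lambda$ and $\Delta_\rho g\le-\lambda$ near $x$.
The strong minimum principle gives $f+g=m$ near $x$, and hence $\Delta_\rho f=\lambda$ there.
In particular $f\in W^{3,p}_{\mathrm{loc}}$ for all $p<\infty$.
As $|\nabla f|=1$, Bochner's identity yields
\[
 0=|\nabla^2f|^2+\nabla^2\Phi(\nabla f,\nabla f)\ge|\nabla^2f|^2 .
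\]
Thus $f$ is affine near $x$, and $\Sigma$ coincides with a hyperplane near each of its points.
Since $N\geq 2$, this is impossible at a point of $\Sigma$ farthest from the origin.
\end{proof}

\subsection{The barrier property}

The proof of Proposition~\ref{prop:barrier} plays \eqref{eq:EL} against \eqref{eq:volume}. If $A$ came too close to the barrier, the mass of $A^{+\eps}$ near the barrier would have to grow exponentially with the depth.

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We may assume $\delta>0$, since the case $\delta=0$ follows by letting $\delta\downarrow0$. We may also assume that $A$ and $G'(t)$ are nonempty.
Note that $\delta\le\eps^2\le\eps/10$.
Let $d:=d_{G'(t)}$, let $f$ be the envelope of $G'$ on $[t,t+\eps]$, and put $m:=\inf_Af$ and $P:=P(A)$.
Since $f\le d_{G'(t+\eps)}-\eps$, it suffices to show that
\begin{equation}\label{eq:goal}
 m\ge r-\eps-\eta,\qquad\text{where }\eta:=\frac{C_1\eps\omega}{\kappa}=\frac{C_1\delta\log(1/\delta)}{\kappa\eps}.
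\end{equation}
We have $f\ge d-2\eps$, and Lemma~\ref{lem:speed} gives $d\ge r-\eps-2\delta$ on $\overline A$. Hence
\begin{equation}\label{eq:apriori}
 f\ge r-2\eps\ \text{ on }L,\qquad m\ge r-4\eps .
\end{equation}
Define
\[
 w(b):=\rho\big(\{d_A<\eps-\delta\}\cap\{f<b\}\big).
\]

\textit{Step 1 (Optimality of $A$).}
Let $0<b\le r-2\eps-5\delta$.
By \eqref{eq:apriori} we can apply Lemma~\ref{lem:EL} with $Y=\{f\le0\}$, for which $Y^{+b}=\{f<b\}$.
Using $W_\infty(\nu,\rho)\le\delta$ on both sides of \eqref{eq:EL} we obtain
\begin{equation}\label{eq:step1}
 w(b-\delta)\le e^{2\lambda\eps}\rho(S),\qquad S:=\{d_P\le\delta\}\cap\{f\le b+2\eps+\delta\}.
\end{equation}

\textit{Step 2 (Curvature of the barrier).}
If $x\in S$, then $B(x,\eps-\delta)\subset A$.
Moving from $x$ towards $G'(t)$ by $\eps-\delta$ we stay in $\overline A$, so $d(x)\ge r-3\delta$. On the other hand, $r-4\eps\le f(x)\le r-4\delta$.
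Thus $S\subset\{\sigma<f<d\}$ for $\sigma:=2\eps-3\delta$.
Furthermore,
\[
 D^f_\sigma(S)\subset\{d_P\le2\eps-2\delta\}\cap\{f\le b+4\delta\}\subset\{d_A<\eps-\delta\}\cap\{f<b+5\delta\}.
\]
Now \eqref{eq:volume} gives $\rho(S)\le\exp(\sigma[\lambda'-Kr+7|K|\eps])\,w(b+5\delta)$.
If $C_1$ is large, then $7|K|\eps\le\kappa/2$ and $3|\lambda|\delta\le\kappa\eps$. As $\sigma\ge\frac43\eps$, it follows that
\[
 2\lambda\eps+\sigma[\lambda'-Kr+7|K|\eps]=\sigma[\lambda+\lambda'-Kr+7|K|\eps]+3\lambda\delta\le-\kappa\eps .
\]
Together with \eqref{eq:step1} this proves
\begin{equation}\label{eq:growth}
 w(b+6\delta)\ge e^{\kappa\eps}w(b)\qquad\text{for }0<b\le r-2\eps-6\delta .
\end{equation}

\textit{Step 3 (Iteration).}
Take a point of $\overline A$ at which $f=m$, and move it towards $Y$ by $\eps-2\delta$.
The ball of radius $\delta$ around the resulting point lies in $\{d_A<\eps-\delta\}\cap\{f<b_0\}$, where $b_0:=m-\eps+3\delta>0$.
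So $w(b_0)\ge c_\rho\delta^N$.

If \eqref{eq:goal} fails, then $b_0<r-2\eps-\eta+3\delta$. Starting from $b_0$ we can then apply \eqref{eq:growth} at least $\eta/(6\delta)-2$ times.
Since $w\le1$ and $\kappa\eps\le1$, this yields
\[
 1\ge c_\rho\delta^N\exp\Big(\frac{\kappa\eps\eta}{6\delta}-2\Big)=c_\rho e^{-2}\delta^{N-C_1/6}.
\]
As $\delta\le1/100$, this is false for large $C_1$.
\end{proof}

\subsection{The law of motion}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
(a) Let $d_\tau=d_{G(\tau)}$, and let $\sd_\tau$ be the signed distance from $\{\varphi(\cdot,\tau)\le0\}$, which is $C^2$ near $(x_0,t_0)$.
For small $r>0$ let $y$ be the point at distance $r$ from $x_0$ along the outer normal geodesic.
Then $d_\tau\ge\sd_\tau$ near $y$ for $\tau\le t_0$ close to $t_0$. Moreover, at $(y,t_0)$ we have $d_\tau=\sd_\tau=r$ and $\partial_\tau\sd_\tau=-V$.
Property (i) gives $\sd_s(y)\le d_s(y)\le r+(t_0-s)$ for $s<t_0$ close to $t_0$. Hence $V\le1$.

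Suppose that $V>-1$. Then $\sd_\tau-\tau$ is strictly decreasing in $\tau$ near $(y,t_0)$.
For $s<t_0$ close to $t_0$, the envelope $f$ on $[s,t_0]$ therefore satisfies
\[
 f\ge\sd_{t_0}-(t_0-s)\ \text{ near }y,\qquad 0<f(y)=r-(t_0-s)<d_s(y).
\]
So $\sd_{t_0}-(t_0-s)$ touches $f$ from below at $y$.
Lemma~\ref{lem:distribution} and the minimum principle give $\Delta_\rho\sd_{t_0}(y)\le\lambda+|K|r$.
Letting $r\to0$ we conclude that $H_\rho\le\lambda$.

For the other two parts we use the following consequence of (a).
Let $\varphi$ be continuous on $X\times[0,t_1]$. Assume that its zero set lies in the interior of $X$, and that $\varphi$ is $C^2$ with $\nabla\varphi\ne0$ near this set. Assume further that at each zero
\begin{equation}\label{eq:strict-barrier}
 V>1,\qquad\text{or}\qquad V>-1\text{ and }H_\rho>\lambda .
\end{equation}
If $\varphi(\cdot,0)<0$ on $G(0)$, then $\varphi<0$ on $G\cap\{t\le t_1\}$.
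Otherwise, since $G$ is closed, there is a first time $t_0>0$ at which this fails. By (i) we have $\varphi(\cdot,t_0)\le0$ on $G(t_0)$, and \eqref{eq:strict-barrier} contradicts (a).

(b) By symmetry let $H_\rho(x_0)>\lambda$. Property (i) gives $F\subset\{\sd\ge-t\}$.
Choose a smooth function $\chi:\partial A_0\to[0,1]$ that vanishes near $x_0$ and is such that $H_\rho>\lambda$ on the closure of $\{\chi<1\}$.
Extend it constantly along normals in a tubular neighbourhood, and then continuously to $X$ with values in $[0,1]$. For small $\alpha>0$ put
\[
 \varphi:=\sd-\alpha+t(1-\alpha-3\chi).
\]
In the tubular neighbourhood $\nabla\chi\perp\nabla\sd$, so $|\nabla\varphi|\ge1$ and $V\ge-1+\alpha$.
At zeros of $\varphi$ with $\chi=1$ we have $\nabla\chi=0$ and $V=2+\alpha$.
At zeros with $\chi<1$ we have $H_\rho>\lambda$, provided $\alpha$ and $t\le t_1$ are small, with $t_1$ independent of $\alpha$.
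So \eqref{eq:strict-barrier} holds. Letting $\alpha\to0$ gives $E\subset\{\sd\le-t\}$ near $(x_0,0)$.
Both inclusions are equalities near $(x_0,0)$, because $E$ and $F$ are closed and cover $X\times[0,\infty)$.

(c) Let $t_1\ge a_0/m$ and $0<a_1<a_0$. The function
\[
 \varphi:=v-a_0+\frac{(a_0-a_1)t}{t_1}
\]
satisfies \eqref{eq:strict-barrier} on $[0,t_1]$, since $V\ge-(a_0-a_1)/(mt_1)>-1$ and $H_\rho>0$ at its zeros.
Hence $E(t_1)\subset\{v<a_1\}$, and $a_1\downarrow0$ gives $E(t_1)\subset\{v\le0\}$.
In the same way $F(t_1)\subset\{v\ge0\}$.
Equality follows from closedness and the covering property.
\end{proof}

\end{document}
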